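\documentclass{article}
\usepackage{euscript,amsfonts,amssymb,amsmath,amsthm}
\title{The cup product in the rational cohomology of the moduli spaces of pointed genus 1 curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\eu}{\EuScript}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\ii}{\mathrm{i}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{Prop}{Proposition}
\DeclareMathOperator\Gr{Gr}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Der{Der}
\DeclareMathOperator\pr{pr}

\begin{document}
\maketitle
\begin{abstract}
We determine the cup product in the rational cohomology of the moduli space $\eu M_{1,n}(N)$ for all $n$ and $N$. It differs from the product in the $E_2$ term of the Leray spectral sequence of $\eu M_{1,n}(N)\to\eu M_{1,1}(N)$ by an explicit cocycle with values in the level 1 Eisenstein classes. Gorinov conjectured that this cocycle is trivial. We show that the conjecture holds for $n\leq 9$ and fails for $n\geq 11000$, at every level. We also obtain a closed formula for the cuspidal cohomology of $\eu M_{1,n}$ for $n\leq 23$, and in degrees $\leq 22$ for all $n$.
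\end{abstract}

\section{Introduction}
Let $\eu M_{1,n}(N)$ be the moduli space of smooth complex genus 1 curves with $n$ ordered marked points and a level $N$ structure. Gorinov \cite{gorinov} expressed its rational cohomology, with the mixed Hodge structure and the action of $\mathfrak S_n$, through the cohomology of the fibre of the forgetful map to $\eu M_{1,1}(N)$. His theorems give the cup product only up to an undetermined 2-cocycle, which he conjectured to be trivial. In this note we compute the cocycle and disprove the conjecture.

The method is as follows. By Hodge theory the cocycle is determined by its restriction to a neighbourhood of the cusp. There we represent cohomology classes by products of Kronecker forms indexed by forests. When two forests close up to a cycle, the product of the forms vanishes on each fibre, but on the total space it is a multiple of $d\tau$ whose coefficients involve Eisenstein series. The earlier work we rely on is

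\begin{itemize}
\item the additive results of \cite{gorinov}, which build on Totaro's description \cite{totaro} of the cohomology of configuration spaces;
\item the model of F. Brown and A. Levin \cite{bl} for the configuration spaces of a fixed elliptic curve;
\item the extension of the Kronecker forms to the universal curve, familiar from the elliptic KZB connection \cite{cee,lr,fm};
\item C. Dupont's logarithmic complex of a hypersurface arrangement \cite{dupont}.
\end{itemize}

In section \ref{results} we state the results: the product formula (theorem \ref{cup}), the answer to the conjecture (theorem \ref{split}), and a vanishing theorem that gives closed formulae for multiplicities (theorem \ref{vanish}). The proofs occupy sections \ref{forms}--\ref{small}.

\section{Statement of results and discussion}\label{results}
\subsection{The additive description}\label{additive}

{\bf Notation.} We label the marked points by $0,1,\ldots,n-1$, where $n\geq2$. The fibre of the forgetful map over a curve $E$ is the space $F$ of tuples $(z_0,\ldots,z_{n-1})$ of distinct points of $E$ with $z_0=0$. It is an affine variety of dimension $n-1$. We write $z_{ij}=z_i-z_j$, and likewise $x_{ij}$, $y_{ij}$.

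Let $\eu K$ be the graded commutative $\Q$-algebra generated by elements $x_i,y_i$ of bidegree $(p,q)=(1,0)$, with $x_0=y_0=0$, and $\triangle_{ij}=\triangle_{ji}$ of bidegree $(0,1)$. The relations and the differential are
$$\triangle_{ij}\triangle_{jl}+\triangle_{jl}\triangle_{li}+\triangle_{li}\triangle_{ij}=0,\qquad x_{ij}\triangle_{ij}=y_{ij}\triangle_{ij}=0,\qquad d\triangle_{ij}=y_{ij}x_{ij}.$$
Set $\eu B=H^*(\eu K)$. Then $\eu B^{p,q}=\Gr^W_{p+2q}H^{p+q}(F,\Q)$ by \cite{totaro}. By \cite[theorem 3]{gorinov} and its proof, the weight filtration is split by Hodge substructures that are stable under $\SL_2(\Z)$ and do not depend on $E$. This gives an algebra isomorphism $\psi:\eu B\to H^*(F,\Q)$.

The group $\SL_2$ acts on $\eu K$ through $\V_1=\langle x,y\rangle$; we set $\V_k=\Sym^k\V_1$. Let $\X$ and $\Y$ be the derivations given by $y_i\mapsto x_i$ and $x_i\mapsto y_i$ respectively, and zero on the other generators. Let $h$ be the grading with $h(x_i)=1$, $h(y_i)=-1$, $h(\triangle_{ij})=0$. Denote by $\eu C(k)\subset\eu B$ the space of highest weight vectors with $h=k$, and set $A=\eu C(0)=\eu B^{\SL_2}$.

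By \cite[theorems 2 and 4]{gorinov} there is an exact sequence of mixed Hodge structures
\begin{equation}\label{ex}
0\to I\to H^*(\eu M_{1,n}(N),\Q)\to A\to0,\qquad I=\bigoplus_k\W(k,N)\otimes\eu C(k).
\end{equation}
Here $\W(k,N)=H^1(\Gamma(N),\V_k)$ is placed in degree 1, and $\eu C(k)\cap\eu B^{p,q}$ is of Hodge type $(j,j)$ with $j=q+(p-k)/2$. We have $I^2=0$, and $A$ acts on $I$ by multiplication on the $\eu C(k)$. The $E_2$ term of the Leray spectral sequence is the trivial extension $A\oplus I$. The sequence (\ref{ex}) has a section which is a morphism of mixed Hodge structures \cite[theorem 5, first assertion]{gorinov}. Conjecture 1 of \cite{gorinov} says that it has a multiplicative section.

Write the Weierstrass function of the lattice $2\pi\ii\langle1,\tau\rangle$ as
$$\wp(\alpha)=\alpha^{-2}+\sum_{k=2,4,\ldots}c_k(\tau)\alpha^k.$$
Thus $c_k$ is an Eisenstein series of weight $k+2$, with non-zero constant term $c_k(\infty)=-(k+1)B_{k+2}/(k+2)!$. The space $\W(k,1)\subset\W(k,N)$ vanishes unless $k\geq2$ is even. In that case it is the direct sum of a cuspidal part, of types $(k+1,0)$ and $(0,k+1)$, and a copy of $\Q(-k-1)$; see \cite[\S 9]{hm}. The latter is spanned by the class $\epsilon_k$ of $c_k(\tau)(x+\tau y)^kd\tau$.

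\subsection{The cup product}
Let $\eu E$ be the Brown--Levin algebra. It is the graded commutative $\Q$-algebra generated by $x_i,y_i$ (with $x_0=y_0=0$) and by degree 1 elements $\omega_{ij}^{(m)}$, $i\neq j$, $m\geq1$. In terms of the series $\omega_{ij}(\alpha)=x_{ij}\alpha^{-1}+\sum_{m\geq1}\omega_{ij}^{(m)}\alpha^{m-1}$, the differential and the relations are
\begin{gather}
d\omega_{ij}(\alpha)=\alpha\,y_{ij}\,\omega_{ij}(\alpha),\qquad dy_i=0,\qquad\omega_{ij}(\alpha)=\omega_{ji}(-\alpha),\label{sym}\\
\omega_{il}(\alpha)\omega_{jl}(\beta)=\omega_{il}(\alpha+\beta)\omega_{ji}(\beta)+\omega_{ij}(\alpha)\omega_{jl}(\alpha+\beta),\label{fay}\\
\omega_{ij}(\alpha)\omega_{ij}(\beta)=0.\label{square}
\end{gather}
We give $\omega^{(m)}_{ij}$ the tridegree $(p,q,h)=(1-m,m,1-m)$ and set $\X\omega_{ij}^{(m)}=0$. The part of $\eu E$ of any given weight $w=p+2q$ is finite-dimensional. There is a morphism of differential graded algebras $\pi:\eu E\to\eu K$ with $\pi\omega_{ij}^{(1)}=\triangle_{ij}$ and $\pi\omega^{(m)}_{ij}=0$ for $m>1$.

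A monomial defines a graph on $\{0,\ldots,n-1\}$, with one edge $ij$ for each factor $\omega_{ij}^{(m)}$. We call the monomial {\it admissible} if this graph is a forest. For an even $k\geq2$ and admissible $u,u'$ we define $\mu_k(u,u')\in\eu E$ as follows. It is zero unless the graph of the formal product $uu'$ has exactly one cycle, a double edge counting as a cycle. In that case, use graded commutativity and (\ref{sym}) to write $uu'=\pm\omega^{(m_1)}_{e_1}\cdots\omega^{(m_s)}_{e_s}u''$, where $e_1=i_1i_2$, \ldots, $e_s=i_si_1$ go round the cycle. Then replace the product of the first $s$ factors by the coefficient of $\alpha_1^{m_1-1}\cdots\alpha_s^{m_s-1}$ in
\begin{equation}\label{mu}
\sum_{r=1}^s(-1)^r\alpha_r^k\prod_{r'\neq r}\omega_{e_{r'}}(\alpha_{r'}-\alpha_r),
\end{equation}
expanded in the region $|\alpha_1|\ll\cdots\ll|\alpha_s|$. For example,
\begin{equation}\label{double}
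\mu_k(\omega_{ij}(\alpha),\omega_{ij}(\beta))=(\beta^k-\alpha^k)\,\omega_{ij}(\alpha+\beta).
\end{equation}

\begin{Prop}\label{ops}
The map $\pi$ is a quasi-isomorphism. The rule above defines an $\mathfrak S_n$-equivariant map $\mu_k:\eu E\otimes\eu E\to\eu E$ of tridegree $(k,-k-1,k)$, which anticommutes with $d$ and commutes with $\X$. Hence it induces a map $m_k:\eu B\otimes\eu B\to\eu B$, and $m_k(A\otimes A)\subset\eu C(k)$.
\end{Prop}

\begin{theorem}\label{cup}
For all $n$ and $N$, the sequence (\ref{ex}) has an $\mathfrak S_n$-equivariant section $s$ which is a morphism of rational mixed Hodge structures and satisfies
\begin{equation}\label{product}
s(a)s(b)=s(ab)+\sum_{k=2,4,\ldots}\epsilon_k\otimes m_k(a,b)\qquad(a,b\in A).
\end{equation}
\end{theorem}

Since the products involving $I$ are known, this determines the algebra $H^*(\eu M_{1,n}(N),\Q)$. In particular it computes the cocycle $f_n$ of \cite[theorem 1]{gorinov}. Note that the cocycle does not depend on $N$ and involves no cusp forms.

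\subsection{The splitting conjecture}
\begin{theorem}\label{split} Let $N\geq1$ be arbitrary.
\begin{enumerate}
\item If $n\leq9$, then (\ref{ex}) has a multiplicative section.
\item Let $k\geq2$ be even, and suppose that $\sigma=\sum_{l=k+2}^{n-2}1/l$ satisfies
\begin{equation}\label{bound}
\sigma(\sigma-2k-4)\geq\frac1{k+1}.
\end{equation}
Then there are homogeneous $a,b\in A$ with $ab=0$ such that, for all lifts $\tilde a,\tilde b\in H^*(\eu M_{1,n}(N),\Q)$, the product $\tilde a\tilde b\in I$ has a non-zero component in $\W(k,N)\otimes\eu C(k)$.
\item If $n\geq11000$, then (\ref{ex}) has no multiplicative section, and $H^*(\eu M_{1,n}(N),\Q)$ is not isomorphic to $E_2$ even as an abstract algebra.
\end{enumerate}
\end{theorem}

For fixed $k$, condition (\ref{bound}) holds for all large $n$. So every level 1 Eisenstein series eventually obstructs the splitting. Part 3 disproves conjecture 1 of \cite{gorinov}. It also shows that the words ``as algebras'' must be removed from the second assertion of theorem 5 there; the first assertion is unaffected.

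\subsection{Multiplicities}
Let $\eu C^j(k)$ be the degree $j$ part of $\eu C(k)$, that is, the multiplicity space of $\W(k,N)$ in $H^{j+1}(\eu M_{1,n}(N),\Q)$.

\begin{theorem}\label{vanish}
If $\eu B^{p,q}$ contains $\V_k$ with $k<p$, then $q\geq k+1$. Consequently, if $j\leq2k+1$ or $n\leq2k+3$, then $\eu C^j(k)$ is a sum of copies of $\Q(k-j)$, and its dimension is the coefficient of $s_1^js_2^{j-k}$ in
$$(-1)^j\Bigl(1-\frac{s_2}{s_1}\Bigr)\prod_{l=0}^{n-2}(1-s_1-s_2-l\,s_1s_2).$$
\end{theorem}

Level 1 cusp forms occur only for $k\geq10$. So the theorem gives all the cuspidal cohomology of $\eu M_{1,n}$ for $n\leq23$, and all of it in degrees $\leq22$ for every $n$.

\subsection{Unsettled questions and discussion}
\subsubsection{The threshold}
We have not found the least $n$ for which the conjecture fails; it lies between 10 and 11000. The operation $m_2$ is non-zero on $\eu B\otimes\eu B$ already for $n=5$ (see \ref{paths}). The large bound comes from a dimension count, which we need in order to reach $\SL_2$-invariant classes and to rule out all changes of section. For families of abelian varieties the Leray filtration always splits multiplicatively, while for general smooth projective families it need not; see Voisin \cite{voisin}.

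\subsubsection{Betti numbers}
We do not obtain a closed formula for all Betti numbers of $\eu M_{1,n}$. The equivariant Euler characteristics were computed by Getzler \cite{getzler}, and theorem \ref{vanish} gives a range in which no cancellation occurs in them. Petersen \cite{petersen} studied the invariants in the rows $q\leq1$. Pagaria \cite{pagaria} computed the cohomology of the configuration spaces in degrees $\leq5$ and constructed many classes with $k<p$.

\section{Proof of proposition \ref{ops}}\label{forms}
\subsection{Kronecker forms on the universal family}
For $\tau$ in the upper half-plane $\HH$, write the points of $\C/\langle1,\tau\rangle$ as $z=u+v\tau$ with $u,v$ real. These coordinates identify all the fibres with one manifold $F$, and $\eu M_{1,n}(N)=(\HH\times F)/\Gamma(N)$. The map $\psi$ takes $x_i,y_i$ to the classes of $du_i,dv_i$.

Let $\Phi(z,\eta)=\theta'(0)\theta(z+\eta)/(\theta(z)\theta(\eta))$ be the Kronecker function, $\theta$ being the odd theta function. We use its standard properties \cite[\S3]{bl}, \cite{zagier}. It is symmetric in $z$ and $\eta$, and odd. It is 1-periodic in $z$, and $\Phi(z+\tau,\eta)=e^{-2\pi\ii\eta}\Phi(z,\eta)$. Its poles in $z$ are simple and lie at the lattice points, with residue 1 at the origin. It satisfies the heat equation $2\pi\ii\,\partial_\tau\Phi=\partial_z\partial_\eta\Phi$ and the Fay identity
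$$\Phi(z,\alpha)\Phi(z',\beta)=\Phi(z,\alpha+\beta)\Phi(z'-z,\beta)+\Phi(z-z',\alpha)\Phi(z',\alpha+\beta).$$
Set
$$\Omega(z,\alpha)=\frac{e^{v\alpha}}{2\pi\ii}\,\Phi\Bigl(z,\frac\alpha{2\pi\ii}\Bigr)=\sum_{m\geq0}f^{(m)}(z)\alpha^{m-1}.$$
Then $f^{(0)}=1$, and $f^{(m)}$ is doubly periodic in $z$ and modular of weight $m$.

We use the names of the generators of $\eu E$ also for the following forms on $\HH\times F$. Set $t=d\tau$, $x_i=du_i+\tau\,dv_i$, $y_i=dv_i$, and
$$\omega_{ij}(\alpha)=(x_{ij}+t\,\partial_\alpha)\,\Omega(z_{ij},\alpha)=-t\alpha^{-2}+x_{ij}\alpha^{-1}+\sum_{m\geq1}\omega_{ij}^{(m)}\alpha^{m-1}.$$
Thus $\omega^{(m)}_{ij}=f^{(m)}(z_{ij})\,x_{ij}+mf^{(m+1)}(z_{ij})\,t$. All these forms are invariant under $T:(\tau,z)\mapsto(\tau+1,z)$. We give $t$ the tridegree $(2,-1,2)$.

\begin{lemma}\label{rels}
These forms satisfy (\ref{sym}), (\ref{fay}) and
\begin{equation}\label{xom}
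x_{ij}\,\omega_{ij}^{(m)}=-m\,t\,\omega_{ij}^{(m+1)}.
\end{equation}
For every oriented cycle $e_1,\ldots,e_s$ with $s\geq2$ we have
\begin{equation}\label{cycle}
\omega_{e_1}(\alpha_1)\cdots\omega_{e_s}(\alpha_s)=t\sum_{r=1}^s(-1)^r\wp(\alpha_r)\prod_{r'\neq r}\omega_{e_{r'}}(\alpha_{r'}-\alpha_r).
\end{equation}
\end{lemma}

{\bf Proof.} Put $\Phi_0=e^{-v\alpha}\Omega$. Since $dz=x+vt$, we have $\omega(\alpha)=e^{v\alpha}(\Phi_0\,dz+\partial_\alpha\Phi_0\,d\tau)$. The bracket is closed by the heat equation, which gives the formula for $d$. The symmetry relation holds because $\Phi$ is odd, and (\ref{xom}) is immediate.

To get (\ref{fay}), apply $(x_{il}+t\partial_\alpha)(x_{jl}+t\partial_\beta)$ to the Fay identity for $\Omega$. By the chain rule, on each term of the right hand side this operator equals the analogous operator for the arguments of that term.

For (\ref{cycle}), note that the operators $x_{e_r}+t\partial_{\alpha_r}$ anticommute and have sum $t\sum\partial_{\alpha_r}$. So the left hand side equals
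$$t\,x_{e_2}\cdots x_{e_s}\,G'(0),\qquad G(\eta)=\prod_r\Omega(z_{e_r},\alpha_r+\eta).$$
Since $\sum z_{e_r}=0$, the function $G$ is elliptic for the lattice $2\pi\ii\langle1,\tau\rangle$. For generic $\alpha_r$ its poles are simple and lie at $-\alpha_r$, with residues $R_r=\prod_{r'\neq r}\Omega(z_{e_{r'}},\alpha_{r'}-\alpha_r)$. Hence $G'(0)=-\sum R_r\wp(\alpha_r)$. It remains to use $x_{e_2}\cdots x_{e_s}=(-1)^{r-1}\prod_{r'\neq r}x_{e_{r'}}$. $\clubsuit$

For $s=2$, identity (\ref{cycle}) is the classical differentiated Fay identity \cite[\S3.4]{bl}.

\subsection{The operations $\mu_k$}
Call a monomial {\it standard} if it is a product of distinct $y_j$'s and, for each $j\geq1$, at most one of the elements $x_j$ and $\omega_{ij}^{(m)}$ with $i<j$. Let $\eu F$ be the $\Q$-span of the forms $u$ and $tu$, where $u$ runs through the admissible monomials. It is closed under $d$.

\begin{lemma}\label{basis}
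The standard monomials form a basis of $\eu E$ and stay linearly independent as forms on each fibre. The forms $u,tu$ with $u$ standard are a basis of $\eu F$ and are linearly independent over the functions of $\tau$. In particular $\eu F/t\eu F=\eu E$, and $\eu F$ is trigraded.
\end{lemma}

{\bf Proof.} Suppose that two edges of a monomial have the same larger endpoint. If they coincide, the monomial is zero in $\eu E$ by (\ref{square}). Otherwise (\ref{fay}) rewrites it in terms of monomials for which the sum of the larger endpoints is smaller. So we may assume that each vertex has at most one edge to a smaller vertex. The relation $x_{ij}\omega^{(m)}_{ij}=0$, which is part of (\ref{square}), then moves each $x_j$ to the smallest vertex of its tree. Hence the standard monomials span $\eu E$.

For an admissible monomial this procedure uses only (\ref{sym}), (\ref{fay}) and (\ref{xom}), and produces only admissible monomials, some of them multiplied by $t$. These relations are homogeneous, have rational coefficients and hold on $\HH\times F$. This gives the spanning assertion for $\eu F$.

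Near $z=0$ and for $m\geq1$, the function $f^{(m)}$ is a non-zero multiple of $v^{m-1}/z$ plus a smooth function. No non-zero polynomial in $v$ is a smooth multiple of $z$. So $1$ and the $f^{(m)}(z_{n-1}-z_i)$ are linearly independent functions of $z_{n-1}$. Since the $x_j,y_j$ form a coframe on each fibre, independence on a fibre follows by induction on $n$. It implies the remaining assertions. $\clubsuit$

Let $u,u'$ be admissible. If the graph of $uu'$ is a forest, then $uu'\in\eu F$. If it has two independent cycles, then $uu'=0$, by applying (\ref{cycle}) twice. If it has one cycle, we apply (\ref{cycle}) once. The term $\alpha^{-2}$ of $\wp$ contributes an element of $\eu F$, and the other terms give (\ref{mu}). Thus in all cases
\begin{equation}\label{formprod}
uu'=u*u'+\sum_kc_k(\tau)\,t\,\mu_k(u,u'),
\end{equation}
where $u*u'\in\eu F$, and its tridegree is the sum of those of $u$ and $u'$.

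The functions $1,c_2,c_4,\ldots$ are linearly independent. So by lemma \ref{basis}, the terms of (\ref{formprod}) are determined by the form $uu'$. Since $t\eu F\cdot\eu F\subset\eu F$, it follows that $\mu_k$ is well defined on $\eu E=\eu F/t\eu F$. Its tridegree and its equivariance are read off from (\ref{mu}).

Extend $\X$ to the derivation of the algebra of forms that is linear over functions, takes $y_i$ to $x_i$, and kills $x_i$, $d\tau$ and $d\bar\tau$. It preserves $\eu F$. Apply the Leibniz rules for $d$ and $\X$ to (\ref{formprod}) and compare the coefficients of $c_k$. We find that $\mu_k$ anticommutes with $d$ and commutes with $\X$.

\subsection{Comparison with the cohomology of the fibre}
The following lemma completes the proof of proposition \ref{ops}. That $\eu E$ computes $H^*(F,\C)$ is due to Brown and Levin; we also need to know which isomorphism it gives.

\begin{lemma}\label{compare}
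The map $\pi$ is a quasi-isomorphism. The map $\psi_\tau:\eu B\otimes\C\to H^*(F,\C)$ given by restricting forms to the fibre over $\tau$ equals $\psi\circ\exp(\tau\Y)$. The connecting map of $0\to t\eu F\to\eu F\to\eu E\to0$ is $\Y$.
\end{lemma}

{\bf Proof.} Filter $\eu E$ by the number of edges. By lemma \ref{basis} the associated graded complex is a sum over forests. Each summand is the tensor product of an exterior algebra, on one $x$ and one $y$ for each tree not containing $0$, with one complex
$$\langle\omega_e^{(m)}\rangle_{m\geq1}\to\langle y_e\omega_e^{(m)}\rangle_{m\geq1}$$
for each edge $e$. The cohomology of the latter is spanned by $\omega_e^{(1)}$. So the $E_1$ term is $\eu K$, and $\pi$ is a quasi-isomorphism.

Consider the complex of sheaves on $E^{n-1}$ generated by the holomorphic forms and the logarithmic differentials of the local equations of the diagonals. By \cite{dupont} it computes $H^*(F,\C)$. The number of logarithmic factors gives the weight filtration, with $E_1$ term $\eu K\otimes\C$, and the holomorphic degree gives the Hodge filtration. The forms in $\eu E$ are global sections of the Dolbeault resolution of this complex, and $\omega_{ij}^{(1)}$ has residue $1/2\pi\ii$. It follows that $\psi_\tau$ agrees with $\psi\circ\exp(\tau\Y)$ on $\Gr^W$. Moreover, the number of factors $x_i$ and $\omega_{ij}^{(m)}$ in a monomial is $(w+h)/2$, and these factors have type $(1,0)$. So $\psi_\tau$ takes the part with $(w+h)/2\geq j$ into the $j$-th step of the Hodge filtration, as does $\psi\circ\exp(\tau\Y)$.

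Lift a cocycle $u\in\eu E$ to $\eu F$. Its differential is $tu'$ with $u'$ of the same weight, and $\partial_\tau\psi_\tau[u]=\psi_\tau[u']$. So the splitting of the weight filtration given by $\psi_\tau$ is independent of $\tau$. It is stable under $\SL_2(\Z)$ by the modularity of the $f^{(m)}$. Therefore $g=(\psi\circ\exp(\tau\Y))^{-1}\psi_\tau$ commutes with a Zariski dense subgroup of $\SL_2(\C)$, and so it preserves $h$. But $g-1$ strictly lowers $w$ and does not lower $(w+h)/2$. Hence $g=1$, and then $[u']=\Y[u]$. $\clubsuit$

\section{Proof of theorem \ref{cup}}
It suffices to treat $N=1$ and pull back. We first work over $\C$.

Let $\eu T=(\HH\times F)/\langle T\rangle$. The monodromy is $\exp(\pm\Y)$, and $\eu B/\Y\eu B=\bigoplus_k\eu C(k)$. So the Wang sequence reads
$$0\to\bigoplus_{k\geq0}t\,\eu C(k)\to H^*(\eu T)\to\ker\Y\to0.$$
For a cocycle $u\in\eu E$, the form $c_k(\tau)\,tu$ represents $c_k(\infty)\,t[u]$. Indeed, its class is obtained by integrating $c_k(\tau)\exp(\tau\Y)[u]$ over a period and reducing modulo $\Y\eu B$. In particular, for $c\in\eu C(k)$ the class $\epsilon_k\otimes c$ restricts to $c_k(\infty)\,tc$ on $\eu T$.

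By lemma \ref{compare}, $H^*(\eu F)$ is an extension of $\ker\Y$ by $t\cdot\eu B/\Y\eu B$. The latter has $h\geq2$. So the part of $H^*(\eu F)$ with $h=0$ maps isomorphically onto $A$. This gives a lifting $s_{\eu T}:A\to H^*(\eu T)$.

Represent $s_{\eu T}(a)$ and $s_{\eu T}(b)$ by cocycles $u,u'\in\eu F$ with $h=0$. In (\ref{formprod}) each term $c_k\,t\mu_k(u,u')$ is closed, hence so is $u*u'$. The latter has $h=0$ and restricts to $ab$, so it represents $s_{\eu T}(ab)$. Thus
\begin{equation}\label{cusp}
s_{\eu T}(a)s_{\eu T}(b)=s_{\eu T}(ab)+\sum_kc_k(\infty)\,t\,m_k(a,b).
\end{equation}

Let $H_1\subset H^*(\eu M_{1,n},\C)$ be the sum of the $(j,j)$-components of Deligne's bigrading. It is a subalgebra, and by \ref{additive} it is an extension of $A$ by $\bigoplus_{k=2,4,\ldots}\epsilon_k\otimes\eu C(k)$. Let $H_2\subset H^*(\eu T)$ be the preimage of $A$. Let $J\subset H_2$ be the sum of the $t\,\eu C(k)$ with $k$ zero or odd; it is an ideal. Since $c_k(\infty)\neq0$, restriction gives an algebra isomorphism $H_1\to H_2/J$. Transporting $s_{\eu T}$ by this isomorphism, we get from (\ref{cusp}) a complex section $s:A\to H_1$ satisfying (\ref{product}).

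Now choose a section $s_0$ that is a morphism of rational mixed Hodge structures, and write $s=s_0+\phi$ with $\phi:A\to\bigoplus\epsilon_k\otimes\eu C(k)$. Since $I^2=0$, equation (\ref{product}) is an inhomogeneous linear system for $\phi$ with rational coefficients. By proposition \ref{ops} the map $\epsilon_k\otimes m_k$ preserves Hodge types. So the type-preserving component of a solution is again a solution. The system therefore has a type-preserving solution over $\C$, and hence one over $\Q$. Averaging the resulting section over $\mathfrak S_n$ finishes the proof. $\clubsuit$

\section{Proof of theorem \ref{split}, large $n$}
We construct a linear map $Z$ on $\eu B$ and classes $a,b\in A$ such that $Z$ kills all multiples of $a$ and of $b$, but not $m_k(a,b)$. Set $r=k+2$ and call the points $1,\ldots,r$ {\it special}.

\subsection{The map $Z$}\label{Z}
Let $\bar{\eu K}$ be the quotient of $\eu K$ by the differential ideal generated by the $\triangle_{0i}$ and the $x_iy_i$. A monomial of $\bar{\eu K}$ consists of a partition of $\{1,\ldots,n-1\}$, a spanning tree on each block, and at most one label, $x$ or $y$, on each block. In the top degree $n-1$ all blocks are labelled.

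For a partition $J$, let $X_J$ be the span of the monomials with partition $J$ in which every block is labelled $x$. It has dimension $\prod_{B\in J}(|B|-1)!$. If an initial vertex is prescribed in each block, then the monomials whose trees are paths starting at these vertices form a basis of $X_J$. For $\xi\in X_J$ and $\ell\in\V_1^{\otimes J}$, let $\xi[\ell]$ be the result of substituting $\ell$ for the labels. This identifies $\bar{\eu K}^{n-1}$ with $\bigoplus_JX_J\otimes\V_1^{\otimes J}$, equivariantly for $\SL_2$.

A monomial of degree $n-2$ has one unlabelled block $C$. If $\ell$ denotes its labels, its differential is
\begin{equation}\label{cob}
\sum_e\xi_e[\ell\otimes\kappa],\qquad\kappa=x\otimes y-y\otimes x.
\end{equation}
Here $e$ runs through the edges of the tree on $C$, the monomial $\xi_e$ is obtained (up to sign) by deleting $e$, and $\kappa$ is placed on the two pieces of $C$. The $\xi_e$ do not depend on $\ell$.

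Call $J$ {\it $j$-good} if the special points lie in distinct blocks and there are exactly $j$ other blocks. Let $\pr:\V_r\otimes\V_2\to\V_k$ be an equivariant surjection. For 2-good $J$, define $\vartheta:\V_1^{\otimes J}\to\V_k$ by multiplying the labels of the special blocks, multiplying the other two labels, and applying $\pr$. Given a linear form $\zeta$ on the sum of the $X_J$ with $J$ 2-good, set
$$Z(\xi[\ell])=\zeta(\xi)\,\vartheta(\ell),$$
and let $Z$ be zero on all other monomials of $\bar{\eu K}$.

\begin{lemma}
If (\ref{bound}) holds, there is a $\zeta\neq0$ such that $Z$ vanishes on coboundaries.
\end{lemma}

{\bf Proof.} Consider a term of (\ref{cob}) with a 2-good partition. If both pieces of $C$ are special, or neither is, then $\vartheta$ kills $\kappa$. So we only need to consider monomials whose partition is 1-good and whose block $C$ is special. For these, list the special piece first. Then $Z$ takes (\ref{cob}) to $\zeta(\sum\xi_e)\,\vartheta(\ell\otimes\kappa)$.

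Let $a_j$ be the sum of $\dim X_J$ over the $j$-good partitions. It suffices to impose $ra_1$ linear conditions on the $a_2$ coordinates of $\zeta$. Adding the non-special points one at a time gives $\sum_j a_j\lambda^j=\prod_{l=r}^{n-2}(\lambda+l)$. Hence $a_1=a_0\sigma$, and by (\ref{bound})
$$2a_2=a_0\Bigl(\sigma^2-\sum_{l=r}^{n-2}l^{-2}\Bigr)>a_0\Bigl(\sigma^2-\frac1{r-1}\Bigr)\geq2ra_1.\quad\clubsuit$$

We fix such a $\zeta$ and regard $Z$ as a map $\eu B\to\V_k$.

\subsection{Classes attached to paths}\label{paths}
Let $R=(i_1,\ldots,i_s)$ be a path on $\{1,\ldots,n-1\}$, and write $|R|=s$. Close it up to the cycle $0,i_1,\ldots,i_s,0$. On a fibre, set
$$\lambda_R=x_{i_1}\cdots x_{i_s}\sum_{\sum m_e=s-1}\ \prod_ef^{(m_e)}(z_e),$$
where $e$ runs through the $s+1$ edges of the cycle and $m_e\geq0$. These sums are the elliptic functions of Dolan and Goddard \cite{dg}.

In each term some $m_e$ is zero, so $\lambda_R\in\eu E$. The sum is the coefficient of $\eta^{-2}$ in $\prod_e\Omega(z_e,\eta)$, where the exponential factors cancel. Hence it is holomorphic, and $\lambda_R$ is closed. The image of $\lambda_R$ in $\bar{\eu K}$ is, up to sign, the monomial $\xi_R$ with tree $R$ and label $x$. So its class generates a copy of $\V_1$ in $\eu B^{1,s-1}$. We write the elements of this copy as $\lambda_R[\ell]$, $\ell\in\V_1$, with $\lambda_R[x]=[\lambda_R]$. They are represented by cocycles of $\eu E$ involving only the indices $0,i_1,\ldots,i_s$.

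\begin{lemma}\label{cuts}
Let $P,P'$ be paths with at least two vertices which start at $1$ and are otherwise disjoint. Then the image of $\mu_k(\lambda_P,\lambda_{P'})$ in $\bar{\eu K}$ is $\sum\pm\xi_{D,D'}$. Here $D,D'$ run through the non-empty sets of edges of $P,P'$ with $|D|+|D'|=k+1$, and $\xi_{D,D'}$ is obtained by deleting $D\cup D'$ from $P\cup P'$ and labelling every block with $x$.
\end{lemma}

{\bf Proof.} In each term of $\lambda_P$, one of the $|P|$ edges leading from $1$ along $P$ to $0$ has $m_e=0$. The same holds for $P'$. So the only cycle that can occur in a product of two terms is the double edge $01$. By (\ref{double}), the image of $\mu_k(\omega_{01}^{(m)},\omega_{01}^{(m')})$ in $\bar{\eu K}$ is $\pm x_1$ if $m+m'=k+1$, and zero otherwise. The other factors survive in $\bar{\eu K}$ only if $m_e=0$ on the two edges returning to $0$ and $m_e\leq1$ on $P\cup P'$. Then exactly $m$ edges of $P$ and $m'$ edges of $P'$ have $m_e=0$. $\clubsuit$

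For instance, $m_2([\lambda_{(1,2,3)}],[\lambda_{(1,4)}])=\pm x_1x_2x_3x_4\neq0$.

\subsection{Proof of part 2}
Among the 2-good partitions $J$ with $\zeta|_{X_J}\neq0$, choose one for which the sizes of the blocks of $1,\ldots,r$ form a lexicographically minimal sequence. Choose a monomial $\xi\in X_J$ with $\zeta(\xi)\neq0$ whose trees are paths $P_1,\ldots,P_r,Q,Q'$, with $P_j$ starting at $j$. Let $P$ be the concatenation $P_1P_2\cdots P_{r-1}$, and let $P'$ be the vertex $1$ followed by $P_r$. Set
$$a=\lambda_P[x]\lambda_Q[y]-\lambda_P[y]\lambda_Q[x],\qquad b=\lambda_{P'}[x]\lambda_{Q'}[y]-\lambda_{P'}[y]\lambda_{Q'}[x].$$
These classes lie in $A$. Their degrees add up to $n$, since the point $1$ is counted twice. As $F$ is affine of dimension $n-1$, we have $ab=0$.

The image of $a$ in $\bar{\eu K}$ is represented by monomials in which $1$ and $2$ lie in the same block. The same holds for $b$ with $1$ and $r$. Therefore
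\begin{equation}\label{kill}
Z(a\eu B)=Z(b\eu B)=0.
\end{equation}

Next we compute $Z(m_k(a,b))$. On the monomials of $\bar{\eu K}$ in the indices $P\cup P'$, define a map $\Psi$ to $\V_r$ as follows. If $\xi'$ has $r$ blocks, each containing one special point, then $\Psi(\xi'[\ell])$ is $\zeta(\xi'\xi_Q\xi_{Q'})$ times the product of the labels. Otherwise $\Psi$ is zero. This map is equivariant, and it kills coboundaries by (\ref{cob}). Put
$$\beta(\ell,\ell')=\Psi\bigl(m_k(\lambda_P[\ell],\lambda_{P'}[\ell'])\bigr)\in\V_r,\qquad\ell,\ell'\in\V_1.$$

Consider the terms of lemma \ref{cuts} that separate the special points. The path $P$ contains $k+1$ special points, so $|D|=k$ and $|D'|=1$. Hence $D'$ is the edge joining $1$ and $r$, and $D$ has one edge between $j$ and $j+1$ for each $j\leq k$. That edge is either the one joining $P_j$ to $P_{j+1}$ or an edge of $P_j$. If the second case ever occurs, the sequence of block sizes is lexicographically smaller than that of $J$, and $\zeta$ vanishes on the term. So only one term contributes, and $\beta(x,x)=cx^r$ with $c=\pm\zeta(\xi)\neq0$.

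The map $\beta$ raises $h$ by $k$ and commutes with $\X$. The operator $\X$ is injective on $\V_r$ below the top weight. It follows that $\beta(\ell,\ell')=c\,x^k\ell\ell'$ for all $\ell,\ell'$.

The classes attached to $Q$ and $Q'$ share only the vertex $0$ with each other and with the other factors. So they create no cycles and can be taken out of $\mu_k$, with a sign that depends only on degrees. We obtain
$$Z(m_k(a,b))=\pm c\,\pr\bigl(x^{k+2}\otimes y^2-2x^{k+1}y\otimes xy+x^ky^2\otimes x^2\bigr).$$
The argument of $\pr$ is a non-zero highest weight vector with $h=k$. Hence $Z(m_k(a,b))\neq0$.

Arbitrary lifts have the form $\tilde a=s(a)+\iota$ and $\tilde b=s(b)+\iota'$ with $\iota,\iota'\in I$. By theorem \ref{cup},
$$\tilde a\tilde b=\sum_{k'}\epsilon_{k'}\otimes m_{k'}(a,b)+a\iota'+\iota b.$$
Apply $\mathrm{id}\otimes Z$ to the component in $\W(k,N)\otimes\eu C(k)$. By (\ref{kill}) the result is $\epsilon_k\otimes Z(m_k(a,b))\neq0$. $\clubsuit$

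\subsection{Proof of part 3}
For $k=2$ and $n\geq11000$ we have $\sigma>\log(n-2)+0.577-11/6>8.049$. So $\sigma(\sigma-8)>1/3$, and part 2 shows that there is no multiplicative section.

Suppose that $H=H^*(\eu M_{1,n}(N),\Q)$ is abstractly isomorphic to $E_2=\Gr H$, the graded algebra of the filtration $H\supset I\supset0$. For the induced filtration on derivations we have $\Gr\Der(H)\subset\Der(\Gr H)$. The two sides have the same finite dimension, so they are equal. Hence the derivation of $\Gr H$ that is $0$ on $A$ and $1$ on $I$ lifts to $H$. The lift is a projection onto $I$, so its kernel is a subalgebra mapping isomorphically onto $A$. This contradicts part 2. $\clubsuit$

\section{Proofs of theorem \ref{vanish} and of theorem \ref{split}, small $n$}\label{small}
\subsection{Proof of theorem \ref{vanish}}
The algebra $\bar{\eu K}$ of \ref{Z} is the Cohen--Taylor complex for $n-1$ points on $E\setminus\{0\}$, so its cohomology is $\eu B$ \cite[\S3]{petersen}. We use its standard description as a Chevalley--Eilenberg complex; see e.g., \cite{petersen2}.

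Let $L$ be the free Lie algebra on a vector space $U$ of dimension $n-1$, and let $L^*$ be its graded dual. Let $K$ be the free graded commutative algebra on even generators $x_\gamma,y_\gamma$ and odd generators $\theta_\gamma$, linear in $\gamma\in L^*$. Its differential is $d\theta=[y,x]$, where $x,y,\theta$ are viewed as generic elements of $L$. Then $\bar{\eu K}$, twisted by the sign character, is the multilinear part of $K$. The generators correspond to labelled and unlabelled blocks. Thus $p$ is the degree in $x$ and $y$, and a generator of length $l$ contributes $l-1$ to $q$. The $\theta_\gamma$ of length 1 split off as a tensor factor with $p=q=0$, and we discard them.

Adjoin an odd variable $\chi$ with $dy_\gamma=\chi x_\gamma$. The result is the cone of $\X$. Give a monomial the tridegree
$$(s,i,q')=(\deg_x,\ \deg_y+2\deg_\chi,\ q-\deg_\chi),$$
so that $d$ has tridegree $(1,1,-1)$. A non-zero element of $\eu C(k)\cap\eu B^{k+2i,q}$ gives a non-zero class of the cone in tridegree $(k+i,i,q)$. So the first assertion of the theorem follows from the next claim.

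{\bf Claim.} The cone is exact in every tridegree with $i\geq1$ and $s\geq i+q'$.

Filter by the number of factors $x_\gamma$ of length $\geq2$. In the associated graded complex these variables form a free tensor factor. Removing one of them lowers $s$ by 1 and $q'$ by at least 1, which preserves the inequality. So we may set them equal to zero.

The term of tridegree $(s,i,q')$ is now the tensor product of $\Sym^sU^*$ with a polynomial representation of $\GL(U^*)$. By Pieri's rule, all its irreducible constituents have first row of length $\geq s$. Fix a basis of $U$ and a vector $v$ in it. It is then enough to prove exactness on the weight spaces of degree $\geq s$ in $v$.

Filter again, by the degree in the remaining $x$-variables other than $x_v$. The differential becomes $x_v\delta$, where $\delta$ is the derivation induced by the dual of the complex
$$\Q\xrightarrow{\ v\ }L\xrightarrow{\ \mathrm{ad}\,v\ }[L,L].$$
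The centraliser of $v$ in $L$ is $\Q v$, so this complex is exact except at its right end. Hence the cohomology of $\delta$ lies in $i=0$. Therefore a cocycle of $x_v\delta$ with $i\geq1$ which is divisible by $x_v$ is a coboundary.

Consider a monomial not divisible by $x_v$. Each of its factors other than $y_v$ has degree in $v$ at most its contribution to $q$. If the monomial contains $\chi$, its degree in $v$ is therefore at most $(q'+1)+(i-2)<s$. If it does not, the degree is at most $q'+i$, and equality forces the monomial to be $y_v^i\Theta$ with $\Theta$ free of $y$ and $\chi$. The map $\delta$ is injective on the span of such monomials, because the part of $\delta(y_v^i\Theta)$ containing $\chi$ is $i\chi y_v^{i-1}\Theta$. This proves the claim.

We turn to the formula. We have shown that a copy of $\V_k$ in $\eu B^{p,q}$ with $p>k$ has $q\geq k+1$. Since $p\equiv k\bmod2$, its degree is at least $2k+3$, and so $n\geq2k+4$. Under either hypothesis of the theorem, then, $\eu C^j(k)\subset\eu B^{k,j-k}$, and $\V_k$ does not occur in $\eu B^{k+2i,j-k-i}$ for $i\neq0$. So $\dim\eu C^j(k)$ is $(-1)^j$ times the multiplicity of $\V_k$ in the Euler characteristic of the part of $\bar{\eu K}$ of weight $2j-k$.

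A basis of $\bar{\eu K}$ is obtained by choosing, for each point $l+1$, one of $1$, $x_{l+1}$, $y_{l+1}$ or one of the $l$ edges to a smaller point. Give $x,y,\triangle$ the characters $s_1,s_2,s_1s_2$. The Euler characteristic is then $\prod_{l=0}^{n-2}(1-s_1-s_2-ls_1s_2)$, and the factor $1-s_2/s_1$ extracts the multiplicities of highest weights. $\clubsuit$

\subsection{Proof of part 1 of theorem \ref{split}}
The cobracket of $L^*$ is injective in lengths $\geq2$, so $\eu B^{0,q}=0$ for $q>0$. Hence all classes of positive degree in $A$ have $p\geq2$. For two such classes, $m_k(a,b)\in\eu C(k)$ has $p\geq k+4$ by proposition \ref{ops}. If it is non-zero, theorem \ref{vanish} gives $q\geq k+1$, so $n-1\geq p+q\geq2k+5\geq9$. Also $m_k(1,b)=m_k(b,1)=0$. For $n\leq9$ the section of theorem \ref{cup} is therefore multiplicative. $\clubsuit$

\end{document}
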